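\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bs}{\bar{s}}

\title{Classification of consistent systems of hex equations,\\ confocal quadrics, and consistency on zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The systems of hex equations that satisfy consistency-around-a-hexagon are classified, with no assumption on their symmetry or degree. Every such system consists of six determinants built from three constant matrices, and is at most quadratic in the central variables. A generic quadratic system states that three points on three quadric surfaces are collinear, and has twelve essential parameters. When the quadrics meet transversally, the system is consistent on a hexagonal prism if and only if they are confocal, and it is then the elliptic system $A4$. Thus consistency-around-a-hexagon does not imply multidimensional consistency. The systems that come from a consistent cube, which include the known type-A and type-C systems, are shown to be consistent on every zonotope with quadrilateral and hexagonal faces, and in particular on the permutahedra of all dimensions.
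\end{abstract}

\section{Introduction}

Consistency-around-a-cube (CAC) is a standard criterion of integrability for multilinear equations on the square lattice \cite{NW,BS}. It is restrictive enough to allow a classification. Adler, Bobenko, and Suris (ABS) listed the CAC equations under symmetry and tetrahedron assumptions \cite{ABS}, and later under a nondegeneracy assumption alone \cite{ABS2}. The most general member of their list is the elliptic equation $Q4$.

A counterpart for the hexagonal lattice was proposed by Kels \cite{Kels}. A system of hex equations places a five-point face-centered quad equation at each vertex of a hexagon. It satisfies consistency-around-a-hexagon (CAH) if four consecutive variables determine the other two in agreement with all six equations. Kels showed that the type-A and type-C equations of \cite{KelsIRF} give such systems. He also checked their consistency, together with ABS equations, on the hexagonal prism, the elongated dodecahedron, the truncated octahedron, and (for type A) the 6-6-duoprism. The classification of CAH systems, consistency on higher permutahedra, and the role of type-B equations were left open.

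Systems of this kind had appeared earlier as the corner equations of discrete variational problems. Boll, Petrera, and Suris \cite{BPS1,BPS2} obtained them by eliminating two opposite vertices from an ABS cube, proved their consistency, and encoded them in two octahedron relations (see also \cite{RV}). Gubbiotti, Kels, and Viallet \cite{GKV} computed degree sequences for the examples of \cite{Kels}, and found quadratic growth. The consistent systems in all of these works come from the ABS equations.

The main purpose of this paper is to determine all CAH systems. Theorem \ref{thm:class} in Section \ref{sec:class} gives them as explicit determinants, and includes every degenerate case. Most of them are new: modulo M\"obius transformations the generic quadratic system has twelve parameters, against four for the elliptic system $A4$. In Section \ref{sec:quadrics} this generic system is interpreted in terms of three quadric surfaces, and it is shown to come from a CAC cube exactly when the quadrics are confocal (Theorem \ref{thm:cube}).

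Multidimensional consistency is treated in Section \ref{sec:polytope}. Theorem \ref{thm:polytope} extends the four polytopes of \cite{Kels} to all zonotopes with quadrilateral and hexagonal faces, by the familiar device of mapping a cell complex into a cube \cite{AV,BSbook}. Hex systems that contain type-B equations arise along the way. Theorem \ref{thm:prism} is a converse for the generic quadratic systems: among them only $A4$ is consistent even on a hexagonal prism, whatever equations are placed on the other faces. Its proof uses singular solutions in the spirit of \cite{ABS2}.

\section{Classification of consistent systems of hex equations}\label{sec:class}

This section will recall the CAH property, construct a family of systems that satisfy it, and prove that there are no others. Variables take values in the complex projective line $\PP^1$, and polynomials are regarded as multihomogeneous forms.

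\subsection{Consistency-around-a-hexagon}

Let $z_u$ ($u\in\mathbb{Z}/6\mathbb{Z}$) be variables on consecutive vertices of a hexagon, and let $\bu=u+3$ be the vertex opposite to $u$. The three opposite pairs will also be written as
\begin{equation}
(x_i,y_i)=(z_i,z_{i+3}),\qquad i=1,2,3.
\end{equation}
A \emph{system of hex equations} consists of six equations
\begin{equation}\label{hex}
F_u(z_u;z_{u+1},z_{u+2},z_{u-2},z_{u-1})=0,\qquad u\in\mathbb{Z}/6\mathbb{Z},
\end{equation}
where $F_u$ has degree one in each of its last four arguments, and arbitrary degree $n_u\geq0$ in the central variable $z_u$. No relation between the six polynomials is assumed. Factors that depend only on $z_u$ are discarded, since they do not affect the evolution. As is usual for quad equations, the remaining polynomial is taken to be irreducible.

For generic $z_1,\ldots,z_4$, the equation $F_3=0$ determines $z_5$, and $F_2=0$ determines $z_6$. The system \emph{satisfies CAH} if the other four equations then hold. The closure of these solutions is an irreducible fourfold $X\subset(\PP^1)^6$.

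If a polynomial $F$ has degree one in $z_v$ and $z_w$, let
\begin{equation}
\delta_{vw}F=\partial_vF\,\partial_wF-F\,\partial_v\partial_wF.
\end{equation}
Up to sign this is the determinant of $F$ as a bilinear form in $z_v$ and $z_w$. It vanishes identically if and only if $z_v$ and $z_w$ lie in different irreducible factors of $F$.

\begin{lem}\label{lem:basic}
A CAH system has the following properties.
\begin{enumerate}[(i)]
\item If two vertices that are not opposite are omitted, the other four variables are birational coordinates on $X$. Forgetting $z_{\bu}$ maps $X$ birationally onto the hypersurface $F_u=0$.
\item Each $n_u$ is at most two.
\item Each hypersurface $F_u=0$ in $(\PP^1)^5$ is normal.
\end{enumerate}
\end{lem}

Four variables as in (i) will be called a \emph{chart}. By (i), CAH for one choice of four consecutive vertices implies CAH for all six choices, as is required in \cite{Kels}.

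\begin{proof}
(i) Suppose that omitting $\{\bu,v\}$ gives a chart. Then $X$ maps birationally onto the irreducible hypersurface $F_u=0$. Since $F_u$ has degree one in $z_w$ for every $w\neq u,\bu$, omitting $\{\bu,w\}$ also gives a chart. Starting from $\{5,6\}$, these moves reach every pair that is not opposite.

(ii) This is the elimination argument used for quadrirational maps in \cite{ABSYB}. The resultant of $F_1$ and $F_3$ with respect to $z_5$ is nonzero, because these are irreducible and only $F_1$ involves $z_6$. It vanishes on $X$ and is independent of $z_5$, so it is divisible by $F_2$. Its degree in $z_2$ is at most two, hence $n_2\leq2$. The other vertices follow by rotation.

(iii) By Serre's criterion it is enough to exclude a three-dimensional component $Z$ of the singular locus. For a non-central variable $z_v$, write $F_u=az_v+b$, where $a$ and $b$ are coprime forms in the other four variables. The singular locus lies in $\{a=b=0\}\times\PP^1$, which has dimension at most three. So $Z$ is a component of this set, and is a union of lines in the direction $z_v$. This holds for four different directions, which forces $\dim Z\geq4$, a contradiction.
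\end{proof}

\subsection{Determinantal systems of hex equations}

For $n=0,1,2$, define a subspace $R_n(x,y)\subset\CC^4$ of dimension $3-n$ by
\begin{equation}\label{Rdef}
\begin{split}
R_2(x,y)&=\bigl\langle(1,x,y,xy)\bigr\rangle,\\
R_1(x,y)&=\bigl\langle(1,x,0,0),\,(0,0,1,y)\bigr\rangle,\\
R_0(x,y)&=\bigl\{w\;:\;w_0+w_1x+w_2y+w_3xy=0\bigr\}.
\end{split}
\end{equation}
In each case, if one of $x,y$ is fixed, the \emph{union} of these subspaces over all values in $\PP^1$ of the other variable is a subspace of dimension $4-n$.

Choose $n_1,n_2,n_3\in\{0,1,2\}$ and three linear maps
\begin{equation}\label{phidef}
\varphi_1,\varphi_2,\varphi_3:\CC^4\to\CC^m,\qquad m=10-n_1-n_2-n_3.
\end{equation}
Write $\cR_i=R_{n_i}(x_i,y_i)$, regarded as a vector bundle on $(\PP^1)^6$. The bundle $\cR=\cR_1\oplus\cR_2\oplus\cR_3$ has rank $m-1$, and $\varphi=\varphi_1+\varphi_2+\varphi_3$ defines a map $\Phi:\cR\to\cO^m$. For a vertex $u$ of the $i$th pair, let $\cR_u^+$ be the union of the $\cR_i$ over $z_{\bu}$. With $\{i,j,k\}=\{1,2,3\}$, define the $m\times m$ determinant
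\begin{equation}\label{Ddef}
D_u=\det\bigl(\varphi_i|_{\cR_u^+},\;\varphi_j|_{\cR_j},\;\varphi_k|_{\cR_k}\bigr).
\end{equation}
The determinant bundle of $\cR_j$ has degree $(-1,-1)$ in $(x_j,y_j)$, and that of $\cR_u^+$ has degree $-n_i$ in $z_u$. So $D_u$ has the form \eqref{hex}, with degree $n_i$ in the central variable. By the union property,
\begin{equation}\label{union}
D_u=0\quad\Longleftrightarrow\quad\Phi\text{ fails to be injective for some value of }z_{\bu}.
\end{equation}

\begin{thm}[Classification of CAH systems]\label{thm:class}\leavevmode
\begin{enumerate}[(i)]
\item Every CAH system has $n_u=n_{\bu}\leq2$, and there are linear maps \eqref{phidef} such that $F_u$ is a constant multiple of $D_u$ for all $u$. The variety $X$ is the locus where $\Phi$ is not injective.
\item Conversely, if the six determinants \eqref{Ddef} are irreducible, they form a CAH system. For every $(n_1,n_2,n_3)\in\{0,1,2\}^3$, this holds for generic $\varphi_1,\varphi_2,\varphi_3$.
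\item The system determines $\Phi$ up to $GL_m(\CC)$ and automorphisms of the individual bundles $\cR_i$. For $n_i=2$ these automorphisms are the rescalings of $\varphi_i$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
Let $e_u$ denote the multidegree of $z_u$. Put $e_T=\sum_{u\in T}e_u$ for a set $T$ of vertices, $\epsilon_i=e_i+e_{i+3}$, and $\one=\epsilon_1+\epsilon_2+\epsilon_3$. Let $\cI$ be the ideal sheaf of $X$, and $\cJ=\cI(\one)$. The aim is to construct an exact sequence
\begin{equation}\label{res}
0\to\cR\to\cO^m\to\cJ\to0.
\end{equation}

\emph{Step 1: cohomology.} Let $\pi$ be the projection that forgets $z_u$. By Lemma \ref{lem:basic} and Zariski's main theorem, $\pi_*\cO_X$ is the structure sheaf of the hypersurface $F_{\bu}=0$. Pushing forward $0\to\cI\to\cO\to\cO_X\to0$ then shows that $\pi_*\cI$ is the ideal sheaf of this hypersurface, and that $R^1\pi_*\cI=0$. The projection formula gives, for any $T$ containing $u$,
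\begin{equation}\label{coh}
H^q\bigl(\cJ(-e_T)\bigr)=H^q\bigl((\PP^1)^5,\;\cO((1-n_{\bu})e_{\bu}-e_{T\setminus\{u\}})\bigr).
\end{equation}
Since $\cO_{\PP^1}(-1)$ has no cohomology, this vanishes unless $T\subseteq\{u,\bu\}$. For $T=\{u,\bu\}$ the Euler characteristic is $1-n_{\bu}$, and by symmetry it is also $1-n_u$. Hence $n_u=n_{\bu}$. For nonempty $T$ in the $i$th pair, the groups \eqref{coh} that are nonzero are as follows:
\begin{equation}\label{table}
\begin{array}{c|c|c}
 & |T|=1 & |T|=2\\ \hline
n_i=2 & \text{none} & H^1=\CC\\
n_i=1 & H^0=\CC & \text{none}\\
n_i=0 & H^0=\CC^2 & H^0=\CC
\end{array}
\end{equation}

\emph{Step 2: the resolution.} The Koszul resolution of the diagonal of $(\PP^1)^6$ gives the Beilinson spectral sequence \cite{Beilinson}
\begin{equation}
E_1^{-p,q}=\bigoplus_{|T|=p}H^q\bigl(\cJ(-e_T)\bigr)\otimes\cO(-e_T),
\end{equation}
which converges to $\cJ$ in total degree zero, and to zero in all other degrees. By \eqref{table}, the only terms with $p>0$ are $E_1^{-1,0}$, $E_1^{-2,0}$, and $E_1^{-2,1}=\bigoplus_{n_i=2}\cR_i$. Convergence therefore gives exact sequences
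\begin{equation}\label{two}
\begin{gathered}
0\to E_1^{-2,0}\to E_1^{-1,0}\to H^0(\cJ)\otimes\cO\to\mathcal{C}\to0,\\
0\to E_1^{-2,1}\to\mathcal{C}\to\cJ\to0,
\end{gathered}
\end{equation}
where $\mathcal{C}=E_2^{0,0}$.

The map $E_1^{-2,0}\to E_1^{-1,0}$ is a direct sum over the opposite pairs. A pair with $n_i=1$ contributes $\cO(-e_i)\oplus\cO(-e_{i+3})\cong\cR_i$ to its cokernel. For a pair with $n_i=0$, multiplication by $F_i$ is a map $\cO(\epsilon_i)\to\cJ$ that induces isomorphisms on the groups in the last row of \eqref{table}. The contribution of this pair is thus the same as in the Beilinson resolution
\[
0\to\cO(-\epsilon_i)\to\cO(-e_i)^2\oplus\cO(-e_{i+3})^2\to\cO^4\to\cO(\epsilon_i)\to0.
\]
It is the kernel of $\cO^4\to\cO(\epsilon_i)$, which is again $\cR_i$.

By \eqref{two}, the kernel of the surjection $H^0(\cJ)\otimes\cO\to\cJ$ is an extension of $\bigoplus_{n_i=2}\cR_i$ by $\bigoplus_{n_j\leq1}\cR_j$. Each bundle in \eqref{Rdef} has no cohomology on $\PP^1\times\PP^1$, so the K\"unneth formula gives
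\begin{equation}\label{ext}
\operatorname{Ext}^q(\cR_i,\cR_j)=0,\qquad i\neq j,\quad q\geq0.
\end{equation}
The extension therefore splits. Comparing ranks gives $\dim H^0(\cJ)=m$, and \eqref{res} follows.

\emph{Step 3: the equations.} In each of the three cases \eqref{Rdef}, restriction identifies the linear forms on $\CC^4$ with the global sections of the dual bundle. So the first map of \eqref{res} is $\Phi$, for some constant maps $\varphi_i$. It fails to be injective on a fibre exactly where $\cJ$ needs more than one generator, and this is along $X$. By \eqref{union}, the zero set of $D_u$ is the projection of $X$, which is the hypersurface $F_u=0$. Since $D_u$ and $F_u$ have the same multidegree, they are proportional.
\end{proof}

\begin{proof}[Proof of (ii)]
Given $z_1,\ldots,z_4$, the space $\cR_1\oplus\cR_2^+\oplus\cR_3^+$ has dimension $m+1$, so it contains a nonzero vector of $\ker\varphi$. By the union property this vector lies in $\cR$ for some $z_5,z_6$. All six determinants vanish at this point, by \eqref{union}. If $D_3$ and $D_2$ are irreducible, they determine $z_5$ and $z_6$ uniquely for generic data. This is CAH.

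For the second statement, consider the natural map
\[
f:\PP(\cR_u^+\oplus\cR_j\oplus\cR_k)\to\PP^{11}
\]
from a projective bundle over $(\PP^1)^5$ of total dimension $m+4$. In $\CC^4$, each of the three summands sweeps out a cone of dimension three if the corresponding $n_i$ is two, and all of $\CC^4$ otherwise. If $r$ of the $n_i$ are equal to two, the image of $f$ has dimension $11-r>10-2r\geq m$. By Bertini's theorem \cite[Theorem 3.3.1]{Lazarsfeld}, the preimage of a general linear subspace of codimension $m$ is then irreducible, and it has dimension four. For the subspace $\PP(\ker\varphi)$, this preimage projects onto the zero set of $D_u$. So $D_u$ is a nonzero power of an irreducible form. It has degree one in four variables, hence it is irreducible.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\Phi$ be any map whose determinants define the system, and let $\cI'$ be the ideal sheaf of its maximal minors. The zero scheme of $\cI'$ lies in $\{F_1=F_2=0\}$, so it has codimension at least two. By the Hilbert--Burch theorem \cite[Theorem 20.15]{Eisenbud}, $\Phi$ gives a resolution of $\cI'(\one)$ with the same terms as \eqref{res}. This scheme thus has the Hilbert polynomial of $X$. It also contains $X$, by the proof of (ii), so $\cI'=\cI$. Since $\cR$ has no cohomology, $\CC^m$ is identified with $H^0(\cJ)$, and $\cR$ with the kernel of $H^0(\cJ)\otimes\cO\to\cJ$. Two choices of $\Phi$ therefore differ by $GL_m(\CC)$ and an automorphism of $\cR$. The latter preserves each $\cR_i$, by \eqref{ext}.
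\end{proof}

Theorem \ref{thm:class} shows in particular that $X$ is Cohen--Macaulay. When all $n_i\leq1$ the variety $X$ is multiplicity-free, and this consequence also follows from a theorem of Brion \cite{Brion}.

\section{Systems of hex equations and confocal quadrics}\label{sec:quadrics}

This section will describe the generic system with $n_1=n_2=n_3=2$ geometrically, and determine when it comes from quad equations on a cube.

\subsection{Three collinear points on three quadrics}\label{sec:collinear}

In this case $m=4$. Suppose that the $\varphi_i$ are invertible. Then
\begin{equation}
p_i=\varphi_i(1,x_i,y_i,x_iy_i)
\end{equation}
parametrises a smooth quadric $S_i\subset\PP^3$, and $X$ is the locus where $p_1,p_2,p_3$ are collinear. For $u$ in the $i$th pair, fixing $z_u$ gives a line $\ell_u$ in one of the rulings of $S_i$. The hex equations are
\begin{equation}\label{Fquad}
F_u=\det(\ell_u,p_j,p_k)=0,
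\end{equation}
and CAH says that there is a unique transversal from a general point to two skew lines.

For $u,v$ in different pairs, let $h_{uv}(z_u,z_v)=\det(\ell_u,\ell_v)$. This biquadratic vanishes when the two lines meet, and it is not identically zero if the two quadrics are distinct. Computing \eqref{Fquad} in the quotient $\CC^4/\ell_u$ gives
\begin{equation}\label{hh}
\delta_{\bar{v}\bar{w}}F_u=\pm h_{uv}h_{uw},
\end{equation}
for $v$ in the $j$th pair and $w$ in the $k$th pair. So for distinct quadrics the four non-central variables lie in one factor of $F_u$. There is no factor in $z_u$ alone, since $p_j$ and $p_k$ each span $\CC^4$. Hence \emph{any three distinct smooth quadrics define a CAH system}. By Theorem \ref{thm:class}(iii), these systems depend on $3\cdot9-15=12$ parameters modulo M\"obius transformations of the six variables.

A linear form $\xi$ on $\CC^4$ gives a bilinear form $\xi(p_i)$ in $(x_i,y_i)$. Its determinant $q_i(\xi)$ is a quadratic form, which vanishes on the tangent planes of $S_i$. Three distinct quadrics are \emph{confocal}, in the projective sense, if $q_1,q_2,q_3$ are linearly dependent. The coefficients of the relation are then all nonzero.

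The quadrics will be called \emph{transversal} if any two of them meet in a smooth curve. Equivalently, each pencil $q_i-tq_j$ has four distinct singular members, so this is a dense open condition that is preserved by duality. For transversal quadrics, the genus one curve $S_i\cap S_j$ contains no line, and so it maps bijectively onto $h_{uv}=0$. Each $h_{uv}$ then defines a smooth irreducible curve of bidegree $(2,2)$.

Explicit examples are given by
\begin{equation}\label{example}
p_i=\bigl(a_{i0}(x_iy_i+1),\;a_{i1}(x_iy_i-1),\;a_{i2}(x_i+y_i),\;a_{i3}(x_i-y_i)\bigr),
\end{equation}
for which $q_i=a_{i0}^2\xi_0^2-a_{i1}^2\xi_1^2-a_{i2}^2\xi_2^2+a_{i3}^2\xi_3^2$. The choice $a_{ik}^2=\lambda_i-\mu_k$, with seven distinct constants, is transversal and confocal. The choice $a_{ik}=t_i^k$, with $(t_1,t_2,t_3)=(1,2,3)$, is transversal and not confocal.

\subsection{Connection to consistency-around-a-cube}

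Add two vertices $s$ and $\bs$ to the hexagon to form a cube, with faces
\begin{equation}\label{faces}
(s,z_{u-1},z_u,z_{u+1})\quad(u\text{ even}),\qquad(\bs,z_{u-1},z_u,z_{u+1})\quad(u\text{ odd}).
\end{equation}
A \emph{CAC cube} consists of an irreducible multilinear quad equation on each face, such that generic values of $s,z_1,z_3,z_5$ extend to a solution. The following construction is due to Boll, Petrera, and Suris for the ABS equations \cite{BPS1,BPS2}.

\begin{lem}\label{lem:proj}
Forgetting $s$ and $\bs$ in the generic solution of a CAC cube gives the generic solution of a CAH system, to be called the \emph{projection} of the cube.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the polynomials on the two faces that contain the edge $(s,z_1)$. Their resultant $G$ with respect to $s$ is independent of $z_4$. For $v\in\{2,3\}$ and $w\in\{5,6\}$, it satisfies $\delta_{vw}G=\pm\delta_{sv}A\,\delta_{sw}B\neq0$. So $G$ is an irreducible polynomial $F_1$ of the form \eqref{hex}, times a polynomial in $z_1$. The other $F_u$ are defined in the same way, and all of them vanish on the generic solution. The values $z_1,\ldots,z_4$ determine $s,z_5,z_6,\bs$ in turn, so they are free coordinates on the four-dimensional variety of solutions. This gives CAH.
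\end{proof}

The projection of the $Q4$ cube is the system $A4$ of \cite{Kels}, as will be recalled in Section \ref{sec:ABC}.

\begin{thm}\label{thm:cube}
The system \eqref{Fquad} for three distinct smooth quadrics is the projection of a CAC cube if and only if the quadrics are confocal. If they are confocal and transversal, the system is M\"obius equivalent to $A4$.
\end{thm}

\begin{proof}
Suppose first that the system is a projection. Fix a generic $x_1$, and two planes $\xi,\eta$ through $\ell_1$, with $\xi$ tangent to neither $S_2$ nor $S_3$. Let $A_j$ and $B_j$ ($j=2,3$) be the $2\times2$ matrices of the bilinear forms $\xi(p_j)$ and $\eta(p_j)$. Then $A_j$ is invertible, and $C_j=A_j^{-1}B_j$ is not scalar because $\varphi_j$ is invertible. As a pairing between the monomials in $(x_2,x_3)$ and those in $(y_2,y_3)$, the polynomial $F_1$ has the matrix
\begin{equation}
A_2\otimes B_3-B_2\otimes A_3=(A_2\otimes A_3)(1\otimes C_3-C_2\otimes1).
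\end{equation}
This has rank at most two, since $F_1$ is the resultant of an equation in $(s,x_2,x_3)$ and an equation in $(s,y_2,y_3)$. For non-scalar $2\times2$ matrices, the nullity of $1\otimes C_3-C_2\otimes1$ is the degree of the greatest common divisor of their characteristic polynomials. These polynomials are therefore equal, which means that $q_2/q_3$ is constant on the pencil of planes through $\ell_1$. The same argument applies to $\ell_4$. These pencils form the two rulings of the quadric $q_1=0$, so $q_2/q_3$ is constant on it. Hence $q_1,q_2,q_3$ are linearly dependent.

Conversely, suppose that the quadrics are confocal, and rescale the $\varphi_i$ so that $q_1+q_2+q_3=0$. Let $W_i=\CC^4$ be the domain of $\varphi_i$, with the quadratic form $w_0w_3-w_1w_2$. Let $W$ be the orthogonal sum of the $W_i$, and let $K=\ker\varphi\subset W$, which has dimension eight. The subspace $K^\perp$ consists of the vectors that represent the linear forms $\xi\circ\varphi$. On such a vector the quadratic form of $W$ takes the value $\sum_iq_i(\xi)=0$. Hence $K^\perp\subset K$, and
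\begin{equation}
W_0=K/K^\perp
\end{equation}
is a four-dimensional space with a nondegenerate quadratic form. Its null lines form a quadric $\PP^1\times\PP^1$, with coordinates $(s,\bs)$.

Fix $x_2,x_3$ with $h_{23}\neq0$, so that $\CC^4=\ell_2\oplus\ell_3$. Every $\omega_1\in W_1$ then has a unique completion $(\omega_1,\omega_2,\omega_3)\in K$ with $\omega_2\in\cR_2^+$ and $\omega_3\in\cR_3^+$. Since $\omega_2$ and $\omega_3$ are null vectors, this defines an isometry
\begin{equation}\label{isom}
W_1\to W_0.
\end{equation}
At a generic point of $X$, the linear relation between $p_1,p_2,p_3$ is a vector of $K$, unique up to scale. It is the completion of $(1,x_1,y_1,x_1y_1)$, so its class in $W_0$ is a nonzero null vector. This defines $s$ and $\bs$ as rational functions on $X$.

An isometry maps rulings to rulings. So by \eqref{isom}, one of $s,\bs$ is a M\"obius function of $x_1$ and the other is a M\"obius function of $y_1$, with coefficients that are rational in $x_2,x_3$. The same holds for any choice of the distinguished pair, and of one variable from each of the other two pairs. Consequently, for any three variables taken one from each pair, exactly one of $s,\bs$ is a function of these three. It is M\"obius in each of them, and $s$ and $\bs$ change roles when one of the three is replaced by its opposite.

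Choose the labels so that $s$ is a function of $z_1,z_2,z_3$. Passing from one consecutive triple to the next replaces a variable by its opposite, so this gives an irreducible quad equation on each face \eqref{faces}. Since $(z_1,z_2,z_3,z_5)$ is a chart, $(s,z_1,z_3,z_5)$ are also birational coordinates on $X$. The six equations thus form a CAC cube whose projection is $X$.

Finally, suppose that the quadrics are also transversal, and let $A$ be the polynomial on the face $(s,z_1,z_2,z_3)$. The isometry \eqref{isom} is regular where $h_{23}\neq0$, so $\delta_{s1}A$ vanishes only on the curve $h_{23}=0$. It is therefore proportional to $h_{23}$, and its discriminant is a quartic with distinct roots. The discriminants of all edge biquadratics of a quad equation have the same invariants $g_2,g_3$ \cite[Lemma 1]{ABS2}. So they all have distinct roots, and no edge biquadratic has a factor that involves only one variable. The same holds on the other faces. By \cite[Theorem 4]{ABS2}, a CAC cube with no such factors is M\"obius equivalent to one of $Q1$--$Q4$. Among these, only $Q4$ has quartics with distinct roots.
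\end{proof}

Together with \eqref{Fquad} and \eqref{example}, this expresses the elliptic face-centered quad equation as a single $4\times4$ determinant.

\section{Consistent systems of hex and quad equations on polytopes}\label{sec:polytope}

This section will show that projections of cubes are consistent on polytopes of any dimension, and that no other system of transversal quadrics is consistent on a hexagonal prism.

\subsection{Consistency on zonotopes}

A \emph{consistent $N$-cube} consists of an irreducible quad equation on each square face of $\{0,1\}^N$, such that every three-dimensional face is a CAC cube. Generic values at any vertex and its $N$ neighbours then extend uniquely to a solution \cite{ABS,BSbook}. These solutions form an irreducible variety $Y$ of dimension $N+1$, and a generic point of $Y$ restricts to a generic solution on each face.

Let $\Pi$ be a convex polytope of dimension at least three, whose two-dimensional faces are quadrilaterals and hexagons. Its \emph{zones} are the classes of edges generated by identifying opposite edges of these faces. Assume that adjacent edges of a two-dimensional face always belong to different zones, and let $N$ be the number of zones. This assumption holds for a zonotope (a Minkowski sum of segments), where the zones are the classes of parallel edges.

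Count modulo two the edges of each zone along a path from a base vertex. The result depends only on the endpoint, because the two-skeleton of $\Pi$ is simply connected. This maps the vertices of $\Pi$ to $\{0,1\}^N$. A quadrilateral is mapped onto a square face, and a hexagon onto a three-dimensional face with two opposite vertices removed. By Lemma \ref{lem:proj}, a consistent $N$-cube thus induces a quad equation on every quadrilateral of $\Pi$, and a CAH system on every hexagon.

A set of vertices will be called \emph{generating} if all other vertices can be reached from it by completing a quadrilateral from three of its vertices, or a hexagon from a chart, one face at a time.

\begin{thm}\label{thm:polytope}
The equations induced on $\Pi$ by any consistent $N$-cube have the following properties.
\begin{enumerate}[(i)]
\item They have an $(N+1)$-dimensional family of solutions. Generic values on any generating set of $N+1$ vertices extend uniquely to a solution of all the equations.
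\item If $\Pi$ is a zonotope, every shortest edge path between two opposite vertices is a generating set of $N+1$ vertices.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Every point of $Y$ gives a solution on $\Pi$. The values on $\Pi$ generate the function field $\CC(Y)$. Indeed, follow a walk in $\Pi$ that uses every zone. If the values are known on the smallest face of the cube that contains the walk so far, then one step in a new direction determines them on a face of one higher dimension. So the family of solutions on $\Pi$ has dimension $N+1$.

The restriction of $Y$ to each face of $\Pi$ is generic, so each completion of a face expresses new values rationally in terms of known ones. The values on a generating set therefore generate $\CC(Y)$. If there are $N+1$ of them, they are birational coordinates on $Y$. Generic initial values then come from a point of $Y$, so they extend to a solution. The extension is unique because each completion is uniquely solvable.

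(ii) A shortest path between opposite vertices has one edge in each zone, and hence $N+1$ vertices. Choose a generic linear function whose minimum on $\Pi$ is at the first vertex. The shortest paths between the two vertices are then the monotone paths, and every vertex lies on one of them. Any two monotone paths on a polytope are connected by moves that replace one side of a two-dimensional face by the other side \cite{AER}. Such a move completes a quadrilateral from three vertices, or a hexagon from four consecutive vertices.
\end{proof}

The permutahedron $P_{n-1}$ is a zonotope with $n(n-1)/2$ zones, whose two-dimensional faces are quadrilaterals and hexagons. So for every $n\geq4$ it carries consistent systems with $n(n-1)/2+1$ initial values. The four polytopes of \cite{Kels} are zonotopes with $N=4,5,6,6$, and the initial value problems considered there use $5,6,7,7$ vertices, in agreement with Theorem \ref{thm:polytope}(i).

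\subsection{Type-A, type-B, and type-C equations}\label{sec:ABC}

It remains to see that the systems of \cite{Kels} are induced by consistent cubes. Fix one of the triples $(Q,Q^\ast,H)$ of ABS equations in \cite[Table 5]{Kels}. Colour the vertices of $Q$ black, those of $Q^\ast$ white, and those of $H$ alternately. By \cite[Theorem 1]{Kels}, at each of its vertices such an equation has the three-leg form
\begin{equation}\label{legs}
a(p)-a(p')=a(p-p')\quad\text{for }Q,Q^\ast,\qquad c(p)-c(p')=a(p-p')\quad\text{for }H.
\end{equation}
Here $p$ and $p'$ are the parameters of the two edges at this vertex. Each leg is a function of this vertex and of one other, which lies across the corresponding edge for the legs on the left and across the diagonal for the leg on the right. The functions $a$ and $c$ depend on the colour of the central vertex, $a$ is odd in its parameter, and sums stand for products in the multiplicative cases.

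Assign generic parameters $\alpha_1,\ldots,\alpha_N$ to the directions of the $N$-cube. Choose a set $\Gamma$ of directions, and colour the vertices so that the colour changes exactly along $\Gamma$. For $\Gamma=\emptyset$ only $Q$ is needed, and any type-Q equation, including $Q4$, may be used. Define
\begin{equation}
L_j=\begin{cases}c(\alpha_j),&j\in\Gamma,\\ a(\alpha_j),&j\notin\Gamma,\end{cases}\qquad
L_{jk}=-L_{kj}=\begin{cases}c(\alpha_j-\alpha_k),&j\in\Gamma,\ k\notin\Gamma,\\ a(\alpha_j-\alpha_k),&j,k\in\Gamma\text{ or }j,k\notin\Gamma.\end{cases}
\end{equation}
In this subsection, $x_j$ and $x_{jk}$ denote shifts of a vertex $x$ of the cube. By \eqref{legs}, each square carries one of $Q$, $Q^\ast$, $H$, or the trapezoidal version of $H$, whose three-leg form at any of its vertices $x$ is
\begin{equation}\label{threeleg}
L_j(x_j)-L_k(x_k)=L_{jk}(x_{jk}).
\end{equation}

These equations satisfy CAC by the standard three-leg argument \cite{BSbook} (see \cite{Boll} for a classification of such cubes). Namely, given $x,x_1,x_2,x_3$, define $x_{123}$ by the equation on the tetrahedron $(x_1,x_2,x_3,x_{123})$ whose three-leg form at each vertex is $L_{12}+L_{23}+L_{31}=0$. By \eqref{legs} this is again one of $Q,Q^\ast,H$. At $x_1$, it combines with the forms \eqref{threeleg} of the two faces that contain $x$ to give the form of the third face. The same happens at $x_2$ and $x_3$.

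Consider a hexagon with directions $i,j,k$, and a vertex $x$ on it whose neighbour $x_i$ has been removed. Eliminating $x_i$ from \eqref{threeleg} gives the hex equation
\begin{equation}\label{fourleg}
L_j(x_j)+L_{ij}(x_{ij})=L_k(x_k)+L_{ik}(x_{ik}).
\end{equation}
If none of the three directions is in $\Gamma$, these are the four-leg forms of the type-A system of \cite{Kels}. If exactly one is in $\Gamma$, they are those of the type-C system. Theorem \ref{thm:polytope} therefore applies to all of these systems.

If exactly two directions are in $\Gamma$, then at the two vertices with $i\notin\Gamma$ the equation \eqref{fourleg} has four $c$-legs, which is the form of a type-B equation. The other four equations are of type C. Whether type-B equations can occur in consistent hex systems was asked in \cite{Kels,GKV}. These mixed systems show that they can, and Theorem \ref{thm:polytope} applies to them as well.

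\subsection{Consistency-around-a-hexagonal-prism (CAHP)}

A CAH system $X$ will be said to \emph{admit CAHP} if there are six irreducible quad equations
\begin{equation}\label{sides}
Q_u(z_u,z_{u+1},w_u,w_{u+1})=0,\qquad u\in\mathbb{Z}/6\mathbb{Z},
\end{equation}
and a CAH system $X'$, such that for generic $z\in X$ and generic $w_1$ the equations \eqref{sides} have a solution $w\in X'$. The quad equations need not be equal to each other, or belong to the ABS list.

\begin{thm}\label{thm:prism}
For the system of three smooth transversal quadrics, the following are equivalent:
\begin{enumerate}[(i)]
\item the quadrics are confocal;
\item the system is M\"obius equivalent to $A4$;
\item the system admits CAHP.
\end{enumerate}
In particular, a generic quadratic CAH system does not admit CAHP.
\end{thm}

\begin{proof}
Theorem \ref{thm:cube} gives (i)$\Rightarrow$(ii), and Theorem \ref{thm:polytope} for the prism gives (ii)$\Rightarrow$(iii). Suppose that (iii) holds and that the quadrics are not confocal.

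Write \eqref{sides} as a M\"obius transformation $w_{u+1}=M_u(z_u,z_{u+1})\,w_u$. The entries of the $2\times2$ matrix $M_u$ have no common factor, and $k_u=\det M_u$ is not identically zero. On $X$, the product $M_6\cdots M_1$ is a scalar matrix. This has the following consequence.
\begin{quote}
$(\ast)$ If one factor of such a product is nonzero and singular along a prime divisor of a chart, then another factor is singular along it.
\end{quote}
Indeed, if the other factors are invertible over the local ring of the divisor, the remaining one is a multiple of an invertible matrix. If it is nonzero along the divisor, it is then invertible.

\emph{Step 1: every irreducible factor of $k_u$ involves only one variable.} By rotation it is enough to take $u=1$. Suppose that an irreducible factor $f$ of $k_1$ involves both $x_1$ and $x_2$, and consider the divisor $f=0$ in the chart $(x_1,x_2,x_3,y_1)$. It will be shown that along this divisor each of the pairs
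\begin{equation}\label{pairs}
(x_2,x_3),\quad(x_3,y_1),\quad(y_1,y_2),\quad(y_2,y_3),\quad(y_3,x_1)
\end{equation}
is algebraically independent. Then $k_2,\ldots,k_6$ do not vanish along it, which contradicts $(\ast)$.

The first two pairs are independent by the choice of chart. For the others, fix a generic point $(x_1,x_2)$ of the curve $f=0$, and let $x_3$ and $y_1$ vary. It is enough to show that $(y_1,y_2)$ and $(y_2,y_3)$ are then independent.

If $f$ is not proportional to $h_{12}$, the lines $\ell_1$ and $\ell_2$ are skew. A generic line of either ruling of $S_3$ is skew to both, and transversals put three skew lines in projective correspondence. So $p_3$ is a generic point of $S_3$, and $y_2$ varies with $x_3$ when $y_3$ is fixed. The line $p_1p_2$ runs through a two-parameter family, so $y_1$ and $y_2$ are also independent.

If $f$ is proportional to $h_{12}$, the lines $\ell_1$ and $\ell_2$ span a plane. This plane is a generic point of the smooth curve $q_1=q_2=0$. The quadratic forms that vanish on this curve are spanned by $q_1$ and $q_2$, so the plane is not tangent to $S_3$. It therefore meets $S_3$ in a smooth conic, on which $x_3$ and $y_3$ are both coordinates. The point $p_3$ runs over this conic, and $p_1$ runs independently over $\ell_1$. The point $p_2=\ell_2\cap p_1p_3$ moves when either of them is moved alone. Both pairs are again independent.

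\emph{Step 2: up to a scalar factor, $M_uM_{u-1}$ is independent of $z_u$.} Take $u=2$, and let $M(z_1,z_2,z_3)$ be $M_2M_1$ divided by the greatest common divisor of its entries. Then $M_6M_5M_4M_3M$ is scalar on $X$. By Step 1, $\det M$ is a product of linear factors in single variables. Suppose that one of them vanishes at $z_2=c$, and consider this divisor in the chart $(z_1,z_2,z_3,z_4)$. The line $\ell_2$ lies on neither $S_1$ nor $S_3$, so along the divisor $\ell_1,\ell_2,\ell_3$ are pairwise skew. Hence $y_2$ and $y_3$ vary with $y_1$, and none of $z_3,z_4,z_5,z_6,z_1$ is constant. By Step 1, $k_3,\ldots,k_6$ do not vanish along the divisor, which contradicts $(\ast)$. So the form $\det M$ has degree zero in $z_2$, and the same then holds for $M$.

\emph{Step 3: $X$ has infinitely many M\"obius symmetries.} Fix a generic $z^0\in X$, and let $w^0$ be the solution of \eqref{sides} over $z^0$ with $w_1^0=t$. Define
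\begin{equation}
g_u(z_u)=M_{u-1}(z_{u-1}^0,z_u)\,w_{u-1}^0.
\end{equation}
For generic $t$ this is a M\"obius transformation of $z_u$, because $Q_{u-1}$ is irreducible. By Step 2,
\begin{equation}
M_u(z_u,z_{u+1})\,g_u(z_u)=M_u(z_u^0,z_{u+1})\,M_{u-1}(z_{u-1}^0,z_u^0)\,w_{u-1}^0=g_{u+1}(z_{u+1}).
\end{equation}
So $w_u=g_u(z_u)$ solves \eqref{sides}. Since $g_1(z_1^0)=t$, generic $z$ and $t$ give generic $z$ and $w_1$, and thus $(g_1,\ldots,g_6)$ maps $X$ onto $X'$. Different values of $t$ give different maps. Hence infinitely many elements of $PGL_2(\CC)^6$ preserve $X$.

Any such element preserves each $F_u$ up to scale. By \eqref{hh} it preserves each smooth curve $h_{uv}=0$, so its $u$th component permutes the four branch points of this curve over the $z_u$-line. Only finitely many elements do so. This contradiction proves (i).
\end{proof}

Transversality cannot simply be dropped. For generic constants, the smooth quadrics
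\begin{equation}
p_i=(x_iy_i,\;b_ix_i+b_i'y_i,\;c_ix_i+c_i'y_i,\;1)
\end{equation}
are not confocal. Their system is invariant under a common rescaling of the six variables, so it admits CAHP trivially, with the quad equations $z_uw_{u+1}=z_{u+1}w_u$.

\section{Summary}

All systems of hex equations that satisfy CAH have been determined. They form one irreducible determinantal family for each $(n_1,n_2,n_3)\in\{0,1,2\}^3$. The generic quadratic system describes collinear points on three quadrics. Within this twelve-parameter family, consistency on the hexagonal prism selects the four-parameter confocal system $A4$. This system, and every other projection of a face of a consistent $N$-cube, is part of a consistent system on each zonotope with $N$ zones and with quadrilateral and hexagonal faces.

The following questions are not settled here:
\begin{itemize}\setlength\itemsep{0em}
\item Theorem \ref{thm:prism} is proved only for smooth transversal quadrics. It would be interesting to find which of the degenerate systems in Theorem \ref{thm:class} admit CAHP for reasons other than a continuous symmetry.
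\item The algebraic entropy of the non-confocal systems has not been computed. The example \eqref{example} would be a convenient test case for the method of \cite{GKV}.
\item The proof of Theorem \ref{thm:class} uses the fact that each variable lies on a projective line. A multicomponent version would need a replacement for \eqref{coh}.
\end{itemize}

\end{document}
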